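\documentclass{amsart}
\usepackage{amssymb,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\lr}{\longrightarrow}
\newcommand{\eps}{\varepsilon}

\title[Base change beyond Cohen-Macaulay maps]{Base Change for Dualizing Sheaves\\ beyond Cohen-Macaulay Maps}
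\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:X\to Y$ be a finite type map of Noetherian schemes with fibers of dimension at most $r$, and let $\omega_f=H^{-r}(f^!\co_Y)$. Sastry proved that $\omega_f$ commutes with arbitrary base change if $f$ is Cohen-Macaulay. We give a necessary and sufficient condition for this property, with $f$ neither flat nor proper. We then show that it holds over every reduced base for universally open maps with weakly rational geometric fibers. These fibers need not be Cohen-Macaulay, Du Bois or $F$-pure, and the characteristic may be zero, positive or mixed. Over a general base, the generic points of the locus where base change fails for such a map lie over associated points of the nilradical of $\co_Y$. Every such point occurs, already for a flat family of normal threefolds.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

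We work with Grothendieck duality in the form given to it by Deligne and Verdier; our reference is \cite{lipman}. In this framework Sastry \cite{sastry}, extending work of Conrad \cite{conrad}, proved that the relative dualizing sheaf of a Cohen-Macaulay map commutes with arbitrary base change. Our aim is to find out how far the hypotheses of that theorem can be relaxed.

All schemes are Noetherian. An {\em $r$-map} is a map of finite type whose fibers have dimension at most $r$. It need not be flat or separated. Base change is always written as a cartesian square
\begin{equation}\label{eq:square}
\begin{CD}
X' @>{g'}>> X\\
@V{f'}VV @VV{f}V\\
Y' @>>{g}> Y .
\end{CD}
\end{equation}

For proper $f$, the functor $f^!:D^+_{qc}(Y)\to D^+_{qc}(X)$ is right adjoint to $Rf_*$, and $T_f$ denotes the counit, or trace. For $f$ separated and of finite type, $f^!$ is obtained by restriction from a compactification $\bar f:\bar X\to Y$. Any two compactifications are dominated by a third through maps $h$ with $h^{-1}(X)=X$. For such a map $h:\bar X_1\to\bar X_2$, the two versions of $f^!$ are identified by the restriction to $X$ of
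\begin{equation}\label{eq:th}
T_h:Rh_*\bar f_1^!\lr \bar f_2^!;
\end{equation}
see \cite[\S1]{sastry}. We use dualizing complexes and local duality \cite[Chapter V]{RD} only after base change to an Artinian ring or a discrete valuation ring, so $Y$ need not carry a dualizing complex.

\subsection{The Problem:}\label{ss:problem}
For an $r$-map $f$ put $\omega_f=H^{-r}(f^!\co_Y)$. If $f$ is proper, the trace gives a map $\theta_g^f:{g'}^*\omega_f\to\omega_{f'}$. Suppose that $f$ is flat, with Cohen-Macaulay fibers of pure dimension $r$. The main theorem of \cite{sastry} says that the maps obtained from local equidimensional compactifications of $f$ glue, that the result $\theta_g^f$ is an isomorphism, and that for smooth $f$ it is the usual base change map for differential forms.

Without the Cohen-Macaulay hypothesis $\theta_g^f$ can fail to be an isomorphism, even for a flat family of normal varieties over a smooth curve, as Patakfalvi showed \cite{patakfalvi}. Positive results are in \cite{KK10}, \cite{PS} and \cite{LN}. The most general ones that we know are due to Koll\'ar and Kov\'acs. They say that a local ring has {\em liftable local cohomology} over a base if its local cohomology modules are quotients of those of every nilpotent thickening over that base. This holds for Du Bois singularities in characteristic zero, and for $F$-pure singularities over their ground field. They prove that $\omega_f$ commutes with base change if $f$ is flat and the fibers have liftable local cohomology \cite{KK20}. In \cite{KK25} they show, over an Artinian base, that flatness in codimension zero and liftability of the two highest local cohomology modules are enough.

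We address three questions.
\begin{enumerate}
\item[(a)] For an arbitrary $r$-map, at exactly which points does $\omega_f$ commute with all base changes?
\item[(b)] Is there a base change theorem for fibers whose local cohomology is not liftable?
\item[(c)] If so, over exactly which bases does it hold?
\end{enumerate}
Theorem \ref{thm:A} answers (a). Our main result, Theorem \ref{thm:B}, answers (b) and (c) for weakly rational fibers. Corollary \ref{cor:all} is a single statement containing it over reduced bases in the generically flat case, along with Sastry's isomorphism and the case of $\omega_f$ in \cite{KK20}. We do not classify the fibers for which base change holds in every family. Theorem \ref{thm:C} gives the sense in which weak rationality is the best possible hypothesis.

\begin{rem}
Several ingredients are borrowed. The sufficiency of condition (iii) in Theorem \ref{thm:A} is in substance the result of \cite{KK25} just quoted; we add the converse. Proposition \ref{prop:Q} adapts Grothendieck's method for cohomology and base change \cite[III, \S7]{EGA}. Theorem \ref{thm:C}(a) is a form of the extension step in Elkik's proof that rational singularities deform \cite{elkik}; compare \cite{MS} in positive and mixed characteristic. Kebekus and Schnell, whose terminology we follow, used Elkik's method to show that weak rationality deforms over a smooth complex base \cite[Appendix A]{KS}. Kaddar \cite{kaddar} studies weak rationality in equidimensional families of complex spaces. The use of alterations to treat all characteristics together comes from \cite{BST}, and the section ring in the proof of Theorem \ref{thm:C}(b) is modeled on Ma's use of Rees algebras in \cite{ma}.
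\end{rem}

\section{The Main Results}\label{s:main}

\subsection{The base change locus:}\label{ss:locus}
Let $f:X\to Y$ be an $r$-map. Each point of $X$ has an affine neighborhood which is quasi-finite over $\mathbb P^r_Y$. By Zariski's Main Theorem, this neighborhood has a compactification which is again an $r$-map.

If $f$ is proper, then $R^if_*=0$ on quasi-coherent sheaves for $i>r$. So $f^!$ takes $D^{\ge0}$ to $D^{\ge-r}$, and Kleiman's functor $f^K=H^{-r}f^!$ is right adjoint to $R^rf_*$. For any $r$-map we get, by restricting and gluing, a left exact functor $f^K$ on quasi-coherent sheaves, and $\omega_f=f^K\co_Y$. If $Y$ is the spectrum of a field we write $\omega_X$ for $\omega_f$.

For proper $f$, the right exactness of $R^rf_*$ makes the natural map
\begin{equation}\label{eq:top}
g^*R^rf_*\lr R^rf'_*{g'}^*
\end{equation}
an isomorphism. The counit $\int_f:R^rf_*\omega_f\to\co_Y$ therefore pulls back to a map $R^rf'_*{g'}^*\omega_f\to\co_{Y'}$. As in \cite[\S2]{sastry}, $\theta_g^f:{g'}^*\omega_f\to\omega_{f'}$ is its adjoint.

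For $x\in X$ and $y=f(x)$, put $d(x)=r-\operatorname{trdeg}_{k(y)}k(x)$. Let $\Gen(x)$ be the set of generic points of the $r$-dimensional components of the fiber $X_y$ which contain $x$. We write $H^i_x$ for local cohomology of $\co_{X,x}$-modules at the maximal ideal.

\begin{thm}\label{thm:A}
\begin{enumerate}
\item[(a)] There is a unique way to extend the definition of $\theta_g^f$ from proper $r$-maps to all $r$-maps, compatibly with restriction to open subsets of $X$.
\item[(b)] Let $f$ be an $r$-map, $x\in X$, $y=f(x)$ and $d=d(x)$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $g$, the map $\theta_g^f$ is an isomorphism at every point over $x$.
\item[(ii)] The base change map $\omega_{f,x}\to\omega_{X_y,x}$ is surjective.
\item[(iii)] $f$ is flat at the points of $\Gen(x)$, and for every $n\ge1$ the map
$$H^{d-1}_x(\co_{X,x}/\fm_y^n\co_{X,x})\lr H^{d-1}_x(\co_{X_y,x})$$
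is surjective.
\end{enumerate}
\item[(c)] The set $U_f$ of points satisfying these conditions is open, $\omega_f|U_f$ is flat over $Y$, and ${g'}^{-1}(U_f)\subset U_{f'}$ for every $g$.
\end{enumerate}
\end{thm}

For a Cohen-Macaulay map of relative dimension $r$, part (a) gives Sastry's map. The target in (iii) is then zero, so $U_f=X$.

\subsection{Weakly rational fibers:}\label{ss:wr}
An {\em alteration} is a proper, surjective, generically finite map of integral schemes. Let $V$ be an integral scheme of dimension $r$, of finite type over a field, and let $x\in V$. An alteration $W\to\spec\co_{V,x}$ has a trace $\Gamma(W,\omega_W)\to\omega_{V,x}$. Let
$$\tau_{V,x}\subset\omega_{V,x}$$
be the intersection of the images of all these traces.

In characteristic zero, $\tau_{V,x}$ consists of the $r$-forms which are regular on a resolution. Indeed, such a form pulls back to a regular form on any regular alteration of the resolution, and the trace of the pull-back is the original form times the degree. Over a perfect field of positive characteristic, $\tau_{V,x}$ is the parameter test module \cite{BST}.

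\begin{defn}
Let $X_0$ be of finite type and dimension at most $r$ over a field. It is {\em weakly rational} at $x$ if
$$\omega_{X_0,x}=\sum_V\tau_{V,x}.$$
Here $V$ runs over the reduced $r$-dimensional components of $X_0$ through $x$, and $\omega_V$ is viewed as a subsheaf of $\omega_{X_0}$. An $r$-map $f$ is {\em weakly rational} at $x$ if, for every algebraically closed field $K\supset k(f(x))$, the scheme $X_{f(x)}\otimes K$ is weakly rational at all points over $x$.
\end{defn}

This is the definition of rational, or $F$-rational, singularities with the Cohen-Macaulay condition left out. It is not affected by embedded components, or by finite modifications in codimension two, so the depth of the fiber can even be zero. In characteristic zero it holds for every normal variety with a small resolution.

\begin{thm}\label{thm:B}
Let $\cn$ be the nilradical of $\co_Y$.
\begin{enumerate}
\item[(a)] Let $f:X\to Y$ be an $r$-map which is weakly rational at $x$, and universally open in a neighborhood of each point of $\Gen(x)$. Then the generic point of any irreducible component of $X\setminus U_f$ through $x$ lies over a point of $\Ass\cn$. In particular, $x\in U_f$ if $\co_{Y,f(x)}$ is reduced.
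\item[(b)] Conversely, let $y\in\Ass\cn$. There is a flat, weakly rational $3$-map $f:X\to Y$, with image a neighborhood of $y$, such that
\begin{itemize}
\item each non-empty geometric fiber is a normal threefold, smooth outside one point, its vertex;
\item $X\setminus U_f$ is the set of vertices of the fibers over $\overline{\{y\}}$.
\end{itemize}
\end{enumerate}
\end{thm}

The openness hypothesis in (a) is necessary for $x\in U_f$, by Theorem \ref{thm:A}. It holds for flat maps, and for equidimensional maps to a normal scheme \cite[IV, 14.4.4]{EGA}. The dimension in (b) is the least possible for normal fibers, since normal surfaces are Cohen-Macaulay. The two parts together give the following.

\begin{cor}\label{cor:reduced}
For a scheme $Y$ the following are equivalent.
\begin{enumerate}
\item[(i)] $Y$ is reduced.
\item[(ii)] For every $r$ and every universally open, weakly rational $r$-map $f:X\to Y$, the sheaf $\omega_f$ is flat over $Y$ and $\theta_g^f$ is an isomorphism for all $g$.
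\end{enumerate}
\end{cor}

The scheme $Y'$ in (ii) need not be reduced. By Theorem \ref{thm:A}, the threefolds in Theorem \ref{thm:B}(b), taken over the dual numbers, do not have liftable local cohomology over their ground field. So the implication (i)$\Rightarrow$(ii) covers normal fibers to which the hypothesis of \cite{KK20} and \cite{KK25} does not apply.

The two kinds of hypotheses can be mixed, and they are needed only at finitely many points of each fiber. For $y\in Y$, let $f_y:X_y\to\spec k(y)$ be the fiber and put $\ck_y=H^{1-r}(f_y^!k(y))$. This coherent sheaf is zero if $X_y$ is Cohen-Macaulay of pure dimension $r$.

\begin{cor}\label{cor:all}
Let $f:X\to Y$ be an $r$-map which is flat at the generic points of the $r$-dimensional components of its fibers. Suppose that for every $y\in Y$ and every $x\in\Ass\ck_y$ one of the following holds:
\begin{enumerate}
\item[($\alpha$)] $\co_{X_y,x}$ has liftable local cohomology over $\co_{Y,y}$;
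\item[($\beta$)] $f$ is weakly rational at $x$, and $y\notin\Ass\cn$.
\end{enumerate}
Then $\omega_f$ is flat over $Y$ and $\theta_g^f$ is an isomorphism for all $g$.
\end{cor}

The last result identifies $\tau_{V,x}$ as the set of forms on $V$ which extend in every one-parameter family.

\begin{thm}\label{thm:C}
Let $V$ be an integral scheme of dimension $r$, of finite type over a field $k$, and let $x\in V$.
\begin{enumerate}
\item[(a)] Let $A$ be an excellent discrete valuation ring with residue field $k$, and $f:X\to\spec A$ an $r$-map. Suppose that $V$ is a closed subscheme of the closed fiber $X_0$, and is not an irreducible component of $X$. Then the image of $\omega_{f,x}\to\omega_{X_0,x}$ contains $\tau_{V,x}$.
\item[(b)] Let $\eta\in\omega_{V,x}\setminus\tau_{V,x}$. After shrinking $V$ around $x$, there is a flat $f$ as in {\rm(a)}, with $A=k[t]_{(t)}$, for which $\eta$ is not in this image.
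\end{enumerate}
\end{thm}

\section{Main Ideas}\label{s:ideas}

Even if $f$ is not flat, $U_f$ is locally the flat locus of one finitely generated module, and this description survives base change. The standard tests for flatness then become tests for base change. The infinitesimal test gives Theorem \ref{thm:A}. The valuative test reduces Theorem \ref{thm:B}(a) to Theorem \ref{thm:C}(a).

\subsection{Three key propositions:}
The first two are proved in Section \ref{s:map}. The third, and Theorem \ref{thm:C}, are proved in Section \ref{s:ld}.

\begin{prop}\label{prop:lambda}
For an $r$-map $f$ and a square \eqref{eq:square} there is an isomorphism of functors
$$\lambda:g'_*{f'}^K\xrightarrow{\ \sim\ }f^Kg_*$$
which is compatible with restriction to open subsets of $X$. For proper $f$ it is the isomorphism of right adjoints induced by \eqref{eq:top}.
\end{prop}

We define $\theta_g^f$ to be the map adjoint to
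\begin{equation}\label{eq:theta}
\omega_f\lr f^Kg_*\co_{Y'}\xrightarrow{\ \lambda^{-1}\ }g'_*\omega_{f'}.
\end{equation}
For proper $f$ this is the map of subsection \ref{ss:locus}. Since $f$ is locally the restriction of a proper $r$-map, Theorem \ref{thm:A}(a) follows. For the same reason, two properties pass from the proper case to the general one. First, $\theta_g^f$ is transitive in $g$, by the universal property of $\int_f$. Second, it is an isomorphism for flat $g$, by flat base change for $f^!$. So conditions (i) and (ii) of Theorem \ref{thm:A} are local on both $X$ and $Y$.

\begin{prop}\label{prop:Q}
Let $f:X\to Y=\spec A$ be an $r$-map, with $X$ closed in $\spec P$ for a polynomial ring $P$ over $A$. There is a finitely generated $P$-module $Q$, flat over $A$ at all points outside $X$, with the following property. For every Noetherian $A$-algebra $A'$ and every $x'\in X'=X\otimes_AA'$, each of the conditions {\rm(i)} and {\rm(ii)} for $(f',x')$ is equivalent to the flatness of $Q\otimes_AA'$ over $A'$ at $x'$. When they hold, $\omega_{f'}$ is flat over $A'$ at $x'$.
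\end{prop}

\begin{prop}\label{prop:artin}
Let $A$ be an Artinian local ring with residue field $k$, and $f:X\to\spec A$ an affine $r$-map with fiber $f_0:X_0\to\spec k$. Condition {\rm(ii)} holds at $x$ if and only if $f$ is flat at the points of $\Gen(x)$ and
$$H_x^{d(x)-1}(\co_{X,x})\lr H_x^{d(x)-1}(\co_{X_0,x})$$
is surjective. The points where this map is not surjective form the support of a coherent subsheaf of $H^{1-r}(f_0^!k)$.
\end{prop}

\subsection{Proof of Theorem \ref{thm:A} (b) and (c):}
We may assume that we are in the situation of Proposition \ref{prop:Q}. It gives the equivalence of (i) and (ii). It also gives (c), because the flat locus of $Q$ is open \cite[IV, 11.1.1]{EGA} and flatness is stable under base change.

Put $A_n=\co_{Y,y}/\fm_y^n$. By the local criterion of flatness \cite[Theorem 22.3]{matsumura}, $Q_x$ is flat over $A$ if and only if $Q_x\otimes_AA_n$ is flat over $A_n$ for all $n$. The same is true of $\co_{X,\xi}$ for $\xi\in\Gen(x)$. Propositions \ref{prop:Q} and \ref{prop:artin}, applied over the rings $A_n$, now show that (ii) and (iii) are equivalent. \qed

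\subsection{Proof of Theorem \ref{thm:B}(a):}
Again take $A$, $P$ and $Q$ as in Proposition \ref{prop:Q}, and put $y=f(x)$.

\smallskip
{\em Step 1: $A$ is reduced.} Suppose that $Q$ is not flat at $x$. By the valuative criterion of flatness over a reduced Noetherian base \cite[IV, 11.8.1]{EGA}, there is a local homomorphism from $\co_{Y,y}$ to a discrete valuation ring $A'$, and a point $x'$ over $x$ in the closed fiber $X'_0$, at which $Q\otimes_AA'$ is not flat. Non-flatness persists under a faithfully flat extension of $A'$. So by \cite[$0_{\rm III}$, 10.3.1]{EGA} we may assume that $A'$ is complete, with algebraically closed residue field.

Let $V$ be an $r$-dimensional component of $X'_0$ through $x'$. Its generic point lies over a point of $\Gen(x)$, so $f'$ is open near it. Hence $V$ lies in the closure of the generic fiber, and is not a component of $X'$. By Theorem \ref{thm:C}(a), the image of $\omega_{f',x'}\to\omega_{X'_0,x'}$ contains $\tau_{V,x'}$ for every such $V$. As $X_0'$ is weakly rational at $x'$, the map is surjective. This contradicts Proposition \ref{prop:Q}.

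\smallskip
{\em Step 2: the general case.} Let $N$ be the nilradical of $A$, and let $z$ be the generic point of a component of $X\setminus U_f$ through $x$. By Step 1, $Q/NQ$ is flat over $A/N$ at $x$, and hence at $z$. Replace $A$ by its localization $(A,\fn)$ at $f(z)$, and put $M=Q_z$. Thus $M$ is not flat over $A$, but $M/NM$ is flat over $A/N$.

Suppose that $\fn\notin\Ass N$. Choose $a\in\fn$ which is a non-zero-divisor on $N$. The module $M[1/a]$ is flat, because $Q$ is flat at all proper generizations of $z$. Put $N_i=(0:_NN^i)$, so that $N_0=0$ and $N_i=N$ for large $i$. Each $G_i=N_i/N_{i-1}$ is an $A/N$-module on which $a$ is a non-zero-divisor. Consider the diagram with exact rows
$$
\begin{CD}
@. N_{i-1}\otimes M @>>> N_i\otimes M @>>> G_i\otimes M\\
@. @VVV @VVV @VVV\\
0 @>>> N_{i-1}\otimes M[1/a] @>>> N_i\otimes M[1/a] @>>> G_i\otimes M[1/a].
\end{CD}
$$
The right vertical map is injective, since $M/NM$ is flat over $A/N$. By induction on $i$, so is the middle one. Hence $N\otimes M$ embeds in $N\otimes M[1/a]\subset M[1/a]$, and $N\otimes M\to M$ is injective. Since $N$ is nilpotent, $M$ is flat by \cite[Theorem 22.3]{matsumura}. This contradiction shows that $f(z)\in\Ass\cn$. \qed

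\subsection{Proof of Corollary \ref{cor:all}:}
Suppose that $x$ is the generic point of a component of $X\setminus U_f$, and put $y=f(x)$. For some $n$ the map in Theorem \ref{thm:A}(iii) is not surjective at $x$, while it is surjective at every proper generization of $x$ in $X_y$. By Proposition \ref{prop:artin}, on an affine neighborhood of $x$ there is a subsheaf of $\ck_y$ whose support has $x$ as a generic point. So $x\in\Ass\ck_y$. Now ($\alpha$) contradicts the choice of $n$, and ($\beta$) contradicts Theorem \ref{thm:B}(a). \qed

\section{The base change map}\label{s:map}

\subsection{Proof of Proposition \ref{prop:lambda}:}
Suppose first that $f$ is separated. Let $\bar f:\bar X\to Y$ be any compactification, with base change $\bar f'$ and projection $\bar g:\bar X'\to\bar X$. The map
$$R\bar f_*R\bar g_*{\bar f}'^{\,!}=Rg_*R\bar f'_*{\bar f}'^{\,!}\xrightarrow{\ Rg_*T_{\bar f'}\ }Rg_*$$
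has an adjoint $\Lambda_{\bar f}:R\bar g_*{\bar f}'^{\,!}\to\bar f^!Rg_*$. Its restriction to $X$ is a map
\begin{equation}\label{eq:Lambda}
\Lambda:Rg'_*{f'}^!\lr f^!Rg_*.
\end{equation}

Let $h:\bar X_1\to\bar X_2$ be as in \eqref{eq:th}, with base change $h'$. There are two maps
$$Rh_*R\bar g_{1*}{\bar f}_1'^{\,!}=R\bar g_{2*}Rh'_*{\bar f}_1'^{\,!}\lr\bar f_2^!Rg_*,$$
namely $T_h\circ Rh_*\Lambda_{\bar f_1}$ and $\Lambda_{\bar f_2}\circ R\bar g_{2*}T_{h'}$. By transitivity of traces both are adjoint to $Rg_*T_{\bar f'_1}$, so they are equal. Restricting to $X$, we see that $\Lambda$ does not depend on the compactification. A compactification of $X$ also compactifies its open subsets, so $\Lambda$ is compatible with restriction.

Evaluate \eqref{eq:Lambda} on a sheaf and take $H^{-r}$. Both $f^!$ and ${f'}^!$ take $D^{\ge0}$ to $D^{\ge-r}$, so the result is a map $\lambda:g'_*{f'}^K\to f^Kg_*$. These maps glue when $f$ is not separated.

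If $f$ is a proper $r$-map, then by construction $\lambda$ is adjoint to the composite $R^rf_*g'_*{f'}^K\to g_*R^rf'_*{f'}^K\to g_*$. So it is the map of right adjoints induced by \eqref{eq:top}, and is an isomorphism. The general case follows by restriction. \qed

\subsection{Proof of Proposition \ref{prop:Q}:}
Write $X=\spec B$, and let $m$ be the number of variables of $P$. For an $A$-module $M$ put $T(M)=\Gamma(X,f^K\widetilde M)$. The formulas for $(-)^!$ for closed immersions and smooth maps identify $f^!\widetilde M$ with $R\Hom_P(B,P\otimes_AM)[m]$. Resolve $B$ by finite free $P$-modules, dualize, and shift by $m-r$. This gives a complex $C$ of finite free $P$-modules and a $P$-linear isomorphism
\begin{equation}\label{eq:C}
T(M)\simeq H^0(C\otimes_AM),
\end{equation}
functorial in $M$. Put $Q=\coker(C^0\to C^1)$ and $Z=\ker(C^0\to C^1)$.

Let $t_M:T(A)\otimes_AM\to T(M)$ be the natural map. Since the $C^i$ are flat over $A$,
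\begin{equation}\label{eq:tor}
\coker t_M=\frac{\ker(C^0\otimes M\to C^1\otimes M)}{\operatorname{im}(Z\otimes M)}=\Tor_1^A(Q,M).
\end{equation}
If $Q_x$ is flat, then so is the image of $C^0_x$ in $C^1_x$. Hence $Z_x\otimes M$ is the kernel of $C^0_x\otimes M\to C^1_x\otimes M$, and $(t_M)_x$ is bijective for all $M$. As $T$ is left exact, $\omega_{f,x}=T(A)_x$ is then flat.

For an $A$-algebra $A'$, formula \eqref{eq:theta} shows that $\lambda$ identifies $\theta_g^f$ with $t_{A'}$. So flatness of $Q_x$ implies (i), and (i) implies (ii). If (ii) holds, then $\Tor_1^A(Q,k(y))_x=0$ by \eqref{eq:tor}, and $Q_x$ is flat by the local criterion. The same argument applies at points of $\spec P$ outside $X$, where $T(M)$ vanishes for all $M$.

This proves the assertions for $A'=A$, using only \eqref{eq:C}. For general $A'$ and an $A'$-module $M'$, Proposition \ref{prop:lambda} gives
$$\Gamma(X',{f'}^K\widetilde{M'})\simeq T(M')\simeq H^0\bigl((C\otimes_AA')\otimes_{A'}M'\bigr).$$
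This isomorphism is $P$-linear and functorial in $M'$, and hence $(P\otimes_AA')$-linear. So \eqref{eq:C} holds for $f'$ with the complex $C\otimes_AA'$, for which the cokernel is $Q\otimes_AA'$. The argument above now applies to $f'$. \qed

\section{Local Duality}\label{s:ld}

In this section $(A,\fn,k)$ is an Artinian local ring or a discrete valuation ring, and $f:X\to\spec A$ is an affine $r$-map with closed fiber $f_0:X_0\to\spec k$. In the first case put $D=f^!E_A$, where $E_A$ is the injective hull of $k$. In the second put $D=f^!A[1]$. In both cases $D$ is a dualizing complex, and $R\mathcal{H}om(\co_{X_0},D)=f_0^!k$.

Fix $x\in X_0$. Put $d=d(x)$ and $B=\co_{X,x}$, and let $E$ be the injective hull of $k(x)$ over $B$. For a bounded complex $L$ of $B$-modules with finitely generated cohomology, local duality is the functorial isomorphism
\begin{equation}\label{eq:ld}
H_x^{d-j}(L)\simeq\Hom_B\bigl(H^{j-r}R\Hom_B(L,D_x),\,E\bigr).
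\end{equation}

\subsection{Proof of Proposition \ref{prop:artin}:}
By \eqref{eq:ld} with $j=1$, the map in the statement is surjective exactly when $H^{1-r}(f_0^!k)\to H^{1-r}(D)$ is injective at $x$. This proves the last assertion.

By the proof of Proposition \ref{prop:Q}, condition (ii) holds if and only if the functor $T_x=T(-)_x$ is exact on finitely generated $A$-modules. Put $\omega=T_x(E_A)=H^{-r}(D_x)$. For a finitely generated $A$-module $M$, left exactness gives
$$T_x(\Hom_A(M,E_A))=\Hom_A(M,\omega)=\Hom_B(B\otimes_AM,\omega).$$
By \eqref{eq:ld}, the Matlis dual of the last module is $H(M):=H^d_x(B\otimes_AM)$. So (ii) holds if and only if $H$ is exact. Since $\dim B\le d$, the functor $H$ is right exact and $H(M)=H(A)\otimes_AM$. By induction on length it is exact if and only if $\Tor_1^A(H(A),k)=0$. This says that the composite
$$H^d_x(B\otimes_A\fn)\xrightarrow{\ a\ }H^d_x(\fn B)\xrightarrow{\ b\ }H^d_x(B)$$
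is injective. As $a$ is surjective, (ii) is equivalent to the injectivity of both $a$ and $b$.

The map $b$ is injective if and only if $H_x^{d-1}(B)\to H_x^{d-1}(B/\fn B)$ is surjective. To treat $a$, let $J=\Tor_1^A(B,k)$ be the kernel of $B\otimes_A\fn\to\fn B$. The map $f$ is flat at $\xi\in\Gen(x)$ if and only if $J_\xi=0$. If this holds for all such $\xi$, then $\dim J<d$, so $H^d_x(J)=0$ and $a$ is injective. Conversely, if $a$ is injective, then $\Hom_B(\fn B,\omega)\to\Hom_B(B\otimes_A\fn,\omega)$ is bijective. At $\xi\in\Gen(x)$ the module $\omega_\xi$ is the injective hull of $k(\xi)$ over $B_\xi$. Localizing therefore gives $J_\xi=0$. \qed

\subsection{Extension of forms:}
Now let $A$ be a discrete valuation ring with uniformizer $t$. Let $V\subset X_0$ be an integral closed subscheme of dimension $r$ through $x$, and put $C=\co_{V,x}$. Formula \eqref{eq:ld} gives a pairing $H^d_x(C)\times\omega_{V,x}\to E$. For an alteration $W\to\spec C$ put
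$$N_W=\ker\bigl(H^d_x(C)\lr H^d_x(R\Gamma(W,\co_W))\bigr).$$

\begin{lem}\label{lem:perp}
Let $\eta\in\omega_{V,x}$.
\begin{enumerate}
\item[(a)] $\eta$ is in the image of $\omega_{f,x}\to\omega_{X_0,x}$ if and only if it is orthogonal to the image of $H^d_x(B)\to H^d_x(C)$.
\item[(b)] $\eta$ is a trace from $W$ if and only if it is orthogonal to $N_W$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\partial:k\to A[1]$ be the boundary map of $0\to A\xrightarrow{t}A\to k\to0$. It identifies $k$ with $R\Hom_A(k,A[1])$, and is then the trace for $\spec k\to\spec A$. If $i:X_0\to X$ is the inclusion, the composite
$$i_*f_0^!k\xrightarrow{\ \Lambda\ }f^!k\xrightarrow{\ f^!\partial\ }D$$
is the trace for $i$. Indeed, on a compactification both maps are adjoint to $\partial\circ T_{\bar f_0}$. The sequence $\omega_f\to f^Kk\to H^{-r}(D)$ is exact, and $\lambda$ identifies $f^Kk$ with $\omega_{X_0}$. So $\eta$ comes from $\omega_{f,x}$ if and only if it is killed by the map
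$$\omega_{V,x}=H^{-r}R\Hom_B(C,D_x)\lr H^{-r}(D_x)$$
dual to $B\to C$. Similarly, the trace from $W$ is dual to $C\to R\Gamma(W,\co_W)$.

For any map $\phi$ of $B$-modules, $\ker\phi$ is the orthogonal of the image of $\Hom(\phi,E)$, and $\operatorname{im}\phi$ is the orthogonal of its kernel. This holds because $E$ is an injective cogenerator. Both assertions now follow from \eqref{eq:ld}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}:}
We use the following known result.

\begin{quote}
$(*)$ Let $(S,\fm)$ be an excellent local domain with a dualizing complex, and let $i<\dim S$. Every element of $H^i_\fm(S)$ maps to zero in $H^i_\fm(R\Gamma(W,\co_W))$ for some alteration $W\to\spec S$.
\end{quote}

In residue characteristic zero, take a resolution $W$ \cite{temkin}. Then $H^j(W,\omega_W)=0$ for $j>0$ by \cite[Theorem B(i)]{murayama}, so the target is zero by local duality. In positive residue characteristic, the absolute integral closure $S^+$ satisfies $H^i_\fm(S^+)=0$ for $i<\dim S$. This is due to Hochster and Huneke \cite{HH} in equal characteristic, and to Bhatt in mixed characteristic (apply \cite[Theorem 5.1]{bhatt} at the maximal ideals of the normalization of $S$). Each class therefore dies in a finite extension domain of $S$.

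\smallskip
(a) We may assume that $X$ is affine. Since $V$ is not a component of $X$, the map $B\to C$ factors through a quotient domain $S$ of $B$, with $C=S/\mathfrak p$ and $\mathfrak p\ne0$. Then $\dim S>\dim C=d$.

Let $\alpha\in H^d_x(B)$. By $(*)$, its image in $H^d_x(S)$ dies on some alteration $W\to\spec S$. Choose a closed point of the fiber of $W$ over $\mathfrak p$, and let $W_0$ be its closure in $W$, with the reduced structure. Then $W_0\to\spec C$ is an alteration. The map $S\to R\Gamma(W_0,\co_{W_0})$ factors through $R\Gamma(W,\co_W)$, so the image of $\alpha$ in $H^d_x(C)$ lies in $N_{W_0}$. By Lemma \ref{lem:perp}(b) this image is orthogonal to $\tau_{V,x}$. Since $\alpha$ was arbitrary, Lemma \ref{lem:perp}(a) finishes the proof.

\smallskip
(b) Choose an alteration $W$ from which $\eta$ is not a trace. By Chow's lemma we may take it projective. After shrinking $V$ to an affine neighborhood of $x$, it extends to a projective alteration $\overline W\to V$. Choose an ample line bundle $L$ on $\overline W$ with a non-zero section $t$, and with $H^i(\overline W,L^n)=0$ for all $i,n>0$. Put
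$$I=\bigoplus_{n>0}H^0(\overline W,L^n),\qquad S=\Gamma(V,\co_V)\oplus I.$$
The full section ring of $L$ is finite over $S$, so $S$ is a finitely generated $k$-algebra. It is a domain of dimension $r+1$ containing the polynomial ring $k[t]$. Hence $X=\spec(S\otimes_{k[t]}k[t]_{(t)})$ is flat over $k[t]_{(t)}$, with fibers of dimension $r$, and its closed fiber contains $V=\spec S/I$.

The triangle $I\to S\to S/I$ maps to the triangle of complexes of $S$-modules
$$R\Gamma\bigl(\overline W,\textstyle\bigoplus_{n>0}L^n\bigr)\lr R\Gamma\bigl(\overline W,\bigoplus_{n\ge0}L^n\bigr)\lr R\Gamma(\overline W,\co_{\overline W}),$$
and the map on first terms is an isomorphism. So the boundary map $S/I\to I[1]$ factors through $R\Gamma(\overline W,\co_{\overline W})$. It follows that $H^d_x(C)\to H^{d+1}_x(I_x)$ kills $N_W$. Hence $N_W$ lies in the image of $H^d_x(\co_{X,x})$. By Lemma \ref{lem:perp}, $\eta$ is not orthogonal to $N_W$, and so it does not come from $\omega_{f,x}$. \qed

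\section{The non-reduced case}\label{s:example}

It remains to prove Theorem \ref{thm:B}(b). The family will be the contraction of a rational curve in a family of threefolds with hypersurface singularities.

\subsection{The family:}
Let $A$ be a Noetherian ring and $\eps\in A$ an element with $\eps^2=0$. Suppose that $1-4c$ is a unit of $A$, where $c=1$ or $c=-1$. The quartic
$$F(z)=z_0z_1(z_0^2+z_0z_1+cz_1^2)$$
has four distinct linear factors over every algebraically closed field over $A$. Put
\begin{align*}
S_1&=A[s,v,z_0,z_1]/(G_1), & G_1&=sv^3+3\eps v^2-F(z),\\
S_2&=A[\bar s,\bar v,\bar z_0,\bar z_1]/(G_2), & G_2&=\bar v^3-F(\bar z).
\end{align*}
The substitution
\begin{equation}\label{eq:glue}
\bar s=s^{-1},\qquad\bar v=s^3v+\eps s^2,\qquad\bar z_l=s^2z_l
\end{equation}
gives $G_2=s^8G_1$. So $\spec S_1$ and $\spec S_2$ glue along $S_{12}=S_1[1/s]=S_2[1/\bar s]$ to a scheme $\widetilde X$. It is flat over $A$, with Cohen-Macaulay fibers of dimension three. Both $S_1$ and $S_2$ are subrings of $S_{12}$. Define
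$$R=S_1\cap S_2=\Gamma(\widetilde X,\co_{\widetilde X}),\qquad f:X=\spec R\lr\spec A.$$

When $\eps=0$, grade $S_{12}$ by
$$\deg s=-1,\qquad\deg v=3,\qquad\deg z_l=2.$$
Then $S_2$ is the part of $S_{12}$ of degree $\ge0$. It contains every monomial with a negative power of $s$, so $S_1+S_2=S_{12}$. Also $R$ is the part of $S_1$ of degree $\ge0$. It is generated by
\begin{equation}\label{eq:gens}
s^iv\quad(0\le i\le3),\qquad s^iz_l\quad(0\le i\le2,\ l=0,1).
\end{equation}

For general $\eps$, the equality $S_1+S_2=S_{12}$ holds modulo the nilpotent $\eps$, and hence holds. So
$$0\lr R\lr S_1\oplus S_2\lr S_{12}\lr0$$
is exact. Its last two terms are flat. Therefore $R$ is flat over $A$, and its formation commutes with any change of $A$. It is of finite type, since it is so modulo $\eps$.

Let $\Gamma\subset\widetilde X$ be the closed subset given by $v=z_0=z_1=0$ in the first chart and by $\bar v=\bar z_0=\bar z_1=0$ in the second. It has codimension two in each fiber. Its complement is smooth over $A$, as we check on geometric fibers. In the first chart, $\partial G_1/\partial s\ne0$ if $v\ne0$. If $v=0$ and $z\ne0$, then $F(z)=0$, so $dF\ne0$. The second chart is treated in the same way, using
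$$\bar v\,\frac{\partial G_2}{\partial\bar v}+\sum_l\bar z_l\frac{\partial G_2}{\partial\bar z_l}=3\bar v^3-4F(\bar z)=-\bar v^3.$$
By Serre's criterion, the geometric fibers of $S_1$ and $S_2$ are normal domains. Hence so are those of $R$.

Lift the six elements $v,z_0,z_1,s^3v,s^2z_0,s^2z_1$ of $R/\eps R$ to $R$. If $h$ is one of the lifts, then $\{h\ne0\}\subset\widetilde X$ lies in a single chart. So it is affine, with ring $R[1/h]$. The union of these six open sets is $\widetilde X\setminus\Gamma$, which is thus identified with an open subset $X^\circ$ of $X$. Each generator in \eqref{eq:gens} is nilpotent modulo the six elements. So $X\setminus X^\circ$ meets each geometric fiber in one point, the vertex.

Let $\Omega$ be the Poincar\'e residue of $ds\wedge dv\wedge dz_0\wedge dz_1/G_1$. It generates $\Omega^3_{X^\circ/A}$ on the first chart. The Jacobian of \eqref{eq:glue} is $-s^5$ and $G_2=s^8G_1$, so $s^{-3}\Omega$ is a generator on the second chart. The depth of $\widetilde X$ along $\Gamma$ is at least two, so functions extend over $\Gamma$. Therefore
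\begin{equation}\label{eq:forms}
H^0(X^\circ,\Omega^3_{X^\circ/A})=(S_1\cap s^{-3}S_2)\,\Omega.
\end{equation}
If $A$ is a field, this is the module $\omega_R$ of global sections of $\omega_X$, because $\omega_X$ satisfies Serre's second condition.

\subsection{A form which does not extend:}

\begin{lem}\label{lem:bad}
If $(A,\fn,k)$ is local and $\eps\ne0$, then the vertex of the closed fiber is not in $U_f$.
\end{lem}

\begin{proof}
Suppose that it is. Then $U_f$ contains the whole closed fiber $X_0$. As $X$ is affine, the section $v\,\Omega=s^{-3}\bar v\,\Omega$ of $\omega_{X_0}$ lifts to a section of $\omega_f$. On the smooth scheme $X^\circ$, the base change map is restriction of differential forms \cite[\S2]{sastry}. So \eqref{eq:forms} gives $h_1\in S_1$ and $h_2\in S_2$ with
$$h_1=s^{-3}h_2,\qquad h_2\equiv\bar v\pmod{\fn S_2}.$$
Modulo $(\bar v^2,\bar z_0,\bar z_1)$ we can write $h_2$ uniquely as $b_0(\bar s)+b_1(\bar s)\bar v$ with $b_i\in A[\bar s]$. Then $b_1(0)\equiv1\pmod\fn$.

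Apply the homomorphism $S_{12}\to A[s,s^{-1}]$ which sends $v,z_0,z_1$ to zero. It maps $S_1$ into $A[s]$, and sends $\bar v$ to $\eps s^2$ and $\bar z_l$ to zero. Hence
$$s^{-3}b_0(s^{-1})+\eps s^{-1}b_1(s^{-1})\in A[s].$$
The coefficient of $s^{-1}$ is $\eps b_1(0)\ne0$, a contradiction.
\end{proof}

\subsection{Weak rationality of the fibers:}

\begin{lem}\label{lem:wr}
If $A=K$ is an algebraically closed field, then $X$ is weakly rational at every point.
\end{lem}

\begin{proof}
We have $S_1\subset K[v^{\pm1},z_0,z_1]$ with $s=F/v^3$, and we may take
$$\Omega=v^{-3}\,dv\wedge dz_0\wedge dz_1.$$
This form has degree $-2$. By \eqref{eq:forms}, $\omega_R$ is the part of $S_1\Omega$ of positive degree. In particular
\begin{equation}\label{eq:ideal}
\omega_R\subset(v,z_0^2,z_0z_1,z_1^2)S_1\,\Omega.
\end{equation}
Define a second grading, by {\em weight}, in which $s,v,z_l$ have weights $0,4,3$. The generators \eqref{eq:gens} have positive weight. The form $\Omega$ has weight $-2$, so by \eqref{eq:ideal} all weights in $\omega_R$ are positive.

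\smallskip
{\em Characteristic zero.} We must show that the elements of $\omega_R$ are regular on a resolution. Since $X$ is defined over $\mathbb Q$, we may take $K=\mathbb C$. Let $\eta\in\omega_R$ have weight $w>0$, and let $\sigma$ be the action of $1/2\in\mathbb C^*$ defined by the weights. A punctured neighborhood of the vertex is covered by the sets $\sigma^n(M)$, $n\ge0$, for a compact set $M\subset X^\circ$. The integral of $|\eta\wedge\bar\eta|$ over $\sigma^n(M)$ is $4^{-nw}$ times the integral over $M$. So $\eta$ is square integrable near the vertex, and has no poles on a resolution.

\smallskip
{\em Characteristic $p>0$.} Let $\Phi$ be the trace of Frobenius on rational $3$-forms, that is, the Cartier operator. It satisfies $\Phi(h^p\eta)=h\Phi(\eta)$, fixes wedge products of logarithmic differentials, and divides degrees and weights by $p$. Put $\delta=\dlog v\wedge\dlog z_0\wedge\dlog z_1$. If $\mu$ is a Laurent monomial in $v,z_0,z_1$ which is not a $p$-th power, then $\Phi(\mu\delta)=0$.

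We claim that the $S_1$-module $\Phi(S_1\Omega)$ contains the right side of \eqref{eq:ideal}. Write $F=\ell_1\ell_2\ell_3\ell_4$ with $\ell_i$ linear. For some $a\in K^*$,
$$\ell_3\ell_4\,\Omega=asv\,\dlog v\wedge\dlog\ell_1\wedge\dlog\ell_2=\Phi\bigl((asv)^{p-1}\ell_3\ell_4\,\Omega\bigr).$$
The same holds for every product $\ell_i\ell_j$ with $i\ne j$, and these products span the quadratic forms in $z_0,z_1$.

For the generator $v\,\Omega$, put $j=\lfloor p/3\rfloor$. The polynomial $F^j$ contains, with coefficient one, a monomial $z_0^{e_0}z_1^{e_1}$ with $e_0,e_1<p$. One can take $z_0^{3j}z_1^j$ if $p\ne3$, and $z_0^2z_1^2$ if $p=3$. Since $3j+2\ge p$, the form
$$s^jv^{3j+2-p}z_0^{p-1-e_0}z_1^{p-1-e_1}\,\Omega=v^{-p}F^jz_0^{p-e_0}z_1^{p-e_1}\,\delta$$
lies in $S_1\Omega$. The polynomial in $z_0,z_1$ on the right is homogeneous of degree $2p$ in the ordinary sense, and is divisible by $z_0z_1$. So the only $p$-th power among its monomials is $(z_0z_1)^p$. Thus $\Phi$ sends this form to $v^{-1}z_0z_1\delta=v\,\Omega$, and the claim is proved.

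Let $\eta\in\omega_R$ be homogeneous for both gradings, of weight $w>0$. By the claim, $\eta=\Phi(\eta_1)$ with $\eta_1\in S_1\Omega$. We may take $\eta_1$ homogeneous, of degree $p\deg\eta>0$ and weight $pw$. Then $\eta_1\in\omega_R$. Repeating this, we find for every $e$ a form $\eta_e\in\omega_R$ of weight $p^ew$ with $\eta=\Phi^e(\eta_e)$.

The image of the trace of an alteration is non-zero and stable under $\Phi$ \cite[\S2]{BST}. It is the whole dualizing module at smooth points, since regular rings are $F$-rational. So $X$ is weakly rational on $X^\circ$, and at the vertex any such image has finite colength. It therefore contains $\eta_e$ for large $e$, and hence contains $\eta$. Such forms $\eta$ generate $\omega_R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}(b):}
Choose an affine neighborhood $\spec A$ of $y$ on which $3$ or $5$ is invertible, and take $c=1$ or $c=-1$ accordingly. Let $\mathfrak p\subset A$ be the prime of $y$. Since $y\in\Ass\cn$, there is a nilpotent $\eps\in A$ with annihilator $\mathfrak p$. As $\eps\in\mathfrak p$, we have $\eps^2=0$.

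Let $f:X\to\spec A\subset Y$ be the family constructed above. It is flat with normal geometric fibers, and weakly rational by Lemma \ref{lem:wr}. The smooth open set $X^\circ$ lies in $U_f$. The element $\eps$ is non-zero in the local ring at every point of $\overline{\{y\}}\cap\spec A$. By Lemma \ref{lem:bad}, the vertices over these points are not in $U_f$.

Over the complement of $\overline{\{y\}}$ we have $\eps=0$. There $f$ is a base change of the corresponding family over the reduced ring $\mathbb Z[1/(1-4c)]$. By Theorems \ref{thm:B}(a) and \ref{thm:A}(c), this part of $X$ lies in $U_f$. \qed

\end{document}
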